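\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\Tor}{Tor}

\title{Smooth splines on periodic meshes: degree and approximation order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the periodic hyperplane meshes of $\RR^m$ on which splines of class $C^r$ reach full approximation order in some degree, and prove that on each of them every degree $d\geq (3m-2)r+2m-1$ suffices. On the Freudenthal triangulation, for $m\geq2$ and $r\geq1$, we show that full order fails for $d<(m+1)(r+1)-1$ when $r$ is odd, and for $d<(m+1)r+2$ when $r$ is even. The degree needed on this triangulation is therefore of order $mr$, whereas the known finite elements of class $C^r$ on general triangulations have degree $2^mr+1$.
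\end{abstract}
\maketitle

\section{Introduction}
Let $V=\RR^m$ and let $X$ be a finite list of nonzero linear forms with integer coefficients which spans $V^*$. The hyperplanes $a(x)=k$, with $a\in X$ and $k\in\ZZ$, are the \emph{walls} of a periodic mesh, and the connected components of their complement are its \emph{cells}. For $r,d\geq0$, write $S^r_d(X)$ for the space of functions of class $C^r$ on $V$ which are polynomials of degree $\leq d$ on each cell.

One says that $S^r_d(X)$ has \emph{full approximation order} if, for every $f\in C_c^\infty(V)$,
$$\inf_{s\in S^r_d(X)}\|f-s(\cdot/h)\|_\infty=O(h^{d+1})\qquad(h\to0).$$
This is the order obtained when no smoothness is imposed. The problem of finding how large $d$ has to be for this to hold goes back to de Boor and DeVore \cite{BD} and to de Boor and H\"ollig \cite{BH1}. The basic example is the list of the forms $x_i-x_j$, $0\leq j<i\leq m$, where $x_0=0$. Its mesh is the \emph{Freudenthal triangulation}, which for $m=2$ is the three-direction mesh.

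In the plane the answer is classical. By de Boor and H\"ollig \cite{BH2}, degree $3r+2$ is enough on all triangulations with angles bounded below. By de Boor and Jia \cite{BJ}, for $r\geq1$ no smaller degree is enough on the three-direction mesh. In dimension three there are finite elements of degree $8r+1$ (see \cite{LS}), and Hu, Lin and Wu \cite{HLW} have constructed elements of degree $2^mr+1$ in every dimension. To our knowledge no smaller bound for general $m$ and $r$ has been published, even for the Freudenthal triangulation. The structure of trivariate splines on meshes cut out by planes is studied in \cite{HNZ} and \cite{CDM}.

We show that the dependence on the dimension is in fact linear. Theorem \ref{main} says that $S^r_d(X)$ has full order for some $d$ if and only if $X$ is not contained in the union of two proper subspaces of $V^*$, and that in this case it has full order for all $d\geq(3m-2)r+2m-1$. Theorem \ref{lower} extends the bound of de Boor and Jia to all dimensions. If $m\geq2$, $r\geq1$, and $d(m,r)$ is the least degree giving full order on the Freudenthal triangulation, the two results give
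\begin{equation}\label{bounds}
(3m-2)r+2m-1\ \geq\ d(m,r)\ \geq\ 
\begin{cases}(m+1)(r+1)-1& (r\text{ odd}),\\ (m+1)r+2&(r\text{ even}).\end{cases}
\end{equation}
The upper bound is smaller than $2^mr+1$ for all $r\geq1$ when $m\geq5$, for $r\geq2$ when $m=4$, and for $r\geq5$ when $m=3$. The inequalities \eqref{bounds} determine the order of growth of $d(m,r)$. We do not obtain its exact value for $m\geq3$.

Section 2 is pure commutative algebra. We attach a monomial ideal to $X$ and bound the degrees of some Tor groups. For this we filter according to the subspace spanned by a sublist of $X$, a technique which is applied to ideals generated by products of linear forms in \cite[\S2]{DPV}.

In Section 3 we regard splines as a sheaf on the torus $V/\ZZ^m$, in the spirit of the homological method of Billera \cite{Bi}. The obstruction to full order is a cohomology class of degree one. We show that it vanishes by making it factor through sheaves of products of univariate B-splines. The outcome is a single compactly supported spline whose translates reproduce the polynomials of degree $\leq d$, as in the theory of Strang and Fix \cite{SF}.

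In Section 4 we give a criterion for the failure of full order. In Section 5 we check it on the Freudenthal triangulation by means of an explicit family of polynomials.

\section{A monomial ideal}
\subsection{A filtration}
We fix $r\geq0$. The linear span of a sublist $A$ of $X$ is written $\langle A\rangle$.

\begin{definition}
The list $X$ is \emph{rich} if it is not contained in the union of two proper subspaces of $V^*$. Equivalently, $X\setminus W$ spans $V^*$ for every proper subspace $W$.
\end{definition}

\begin{example}\label{freud}
The list of the forms $x_i-x_j$ is rich. Indeed, take $v\neq0$ in $V$ and put $v_0=0$. The pairs $\{i,j\}$ with $v_i\neq v_j$ are the edges of a complete multipartite graph on $\{0,\dots,m\}$ with at least two parts. This graph is connected, so the forms which do not vanish at $v$ span $V^*$.
\end{example}

Let $\Pi_d$ be the space of polynomials of degree $\leq d$ on $V$, and form the graded ring $R=\bigoplus_{d\geq0}\Pi_d$. If $t$ denotes the constant $1$ viewed in $\Pi_1$, then $R=\RR[x_1,\dots,x_m,t]$.

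For $a\in X$ put $C_a=\RR[u_a,t_a]$ and $J_a=(u_a,t_a)^{r+1}\subset C_a$. The polynomial ring
$$C=\bigotimes_{a\in X}C_a=\bigoplus_{q\in\mathbb N^X}C_q$$
is graded by $\mathbb N^X$, and also by the total degree $|q|=\sum_a q_a$. We make $R$ a $C$-algebra through the surjection
$$\rho:C\to R,\qquad \rho(u_a)=a,\quad\rho(t_a)=t.$$
For $q\in\mathbb N^X$ set $B(q)=\{a\in X\mid q_a>r\}$.

\begin{definition}
The ideal $I\subset C$ is the sum of the spaces $C_q$ for which $B(q)$ spans $V^*$.
\end{definition}

\begin{lemma}\label{filt}
The graded $C$-module $C/I$ has a finite filtration whose quotients are indexed by the linearly independent sublists $A\subset X$ with $|A|<m$. The quotient indexed by $A$ is a tensor product $M=\bigotimes_{a\in X}M_a$, where
\begin{enumerate}
\item[i)] $M_a=J_a$ if $a\in A$;
\item[ii)] $M_a=C_a/J_a$ if $a\notin\langle A\rangle$;
\item[iii)] $M_a$ is $C_a$ or $C_a/J_a$ for the remaining $a$.
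\end{enumerate}
\end{lemma}
\begin{proof}
Order $X$. Let $A(q)$ consist of the elements of $B(q)$ which are not in the span of the earlier elements of $B(q)$. It is a basis of $\langle B(q)\rangle$.

Suppose that $q\leq q'$ componentwise and $A(q)\neq A(q')$. Since $B(q)\subset B(q')$, the first element of $X$ at which these two lists differ belongs to $A(q')$. Hence $A(q)$ is a nondecreasing function of $q$ for the lexicographic order on indicator vectors. We obtain a filtration of $C$ by ideals, with quotients $\bigoplus_{A(q)=A}C_q$. Those which survive in $C/I$ are the ones with $|A|<m$.

The equality $A(q)=A$ amounts to separate conditions on the coordinates of $q$. If $a\in A$, it requires $q_a>r$. If $a$ lies in the span of the earlier elements of $A$, it requires nothing. For every other $a$ it requires $q_a\leq r$. This gives the stated tensor product.
\end{proof}

\subsection{Degrees of Tor groups}

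\begin{proposition}\label{tor}
If $X$ is rich, then $\Tor^C_i(C/I,R)$ vanishes in all degrees greater than $(m-1+i)(r+1)+mr$.
\end{proposition}
\begin{proof}
It is enough to treat one of the modules $M$ of Lemma \ref{filt}. Since $X$ is rich, $X\setminus\langle A\rangle$ contains a basis $Y$ of $V^*$. Write $C=C'\otimes C''$ and $M=M'\otimes M''$, where the first factors collect the indices in $Y$. If $F'$ and $F''$ are graded free resolutions of $M'$ and $M''$, then $\Tor^C(M,R)$ is the homology of
\begin{equation}\label{double}
(F'\otimes_{C'}R)\otimes_R(F''\otimes_{C''}R).
\end{equation}

The module $M'=\bigotimes_{a\in Y}C_a/J_a$ lives in degrees $\leq mr$. The map $C'\to R$ is surjective, and its kernel is generated by $m-1$ independent linear forms $t_a-t_b$. Computing with their Koszul complex, we see that the $j$-th homology of $F'\otimes_{C'}R$ lives in degrees $\leq mr+j$.

The ideal $J_a$ has a free resolution of length one, with generators in degree $r+1$ and relations in degree $r+2$. Thus $C_a/J_a$ has a resolution whose three terms are generated in degrees $0$, $r+1$ and $r+2$. Take for $F''$ the tensor product of the resolutions of the factors of $M''$. Its $j$-th term is generated in degrees $\leq(|A|+j)(r+1)$.

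Now filter \eqref{double} by the homological degree of the second factor, whose terms are free over $R$. The $i$-th homology lives in degrees at most
$$\max_{0\leq j\leq i}\big((|A|+j)(r+1)+mr+i-j\big)=(|A|+i)(r+1)+mr,$$
and $|A|\leq m-1$.
\end{proof}

\begin{corollary}\label{torcor}
If $X$ is rich and $d\geq(3m-2)r+2m-1$, then $\Tor_i^C(C/I,R)_d=0$ for $0\leq i\leq m-1$.
\end{corollary}

\section{Cohomology of spline sheaves}
\subsection{Sheaves on the torus}
Put $\Lambda=\ZZ^m$ and $T=V/\Lambda$. We identify sheaves of real vector spaces on $T$ with $\Lambda$-equivariant sheaves on $V$, and tensor products of sheaves are taken over $\RR$. A finite dimensional representation $U$ of $\Lambda$ defines a local system on $T$, which we also call $U$. For instance $\Pi_d$, with the action by translations, is a local system. Recall that every sheaf on $T$ has zero cohomology in degrees $>m$.

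Let $\mathcal S_d$ be the sheaf of functions of class $C^r$ on $V$ which, off the walls, are locally polynomials of degree $\leq d$. It contains $\Pi_d$. The elements of $H^0(T,\mathcal S_d\otimes U)$ are the $U$-valued splines $F$ on $V$ such that $F(x+k)=k\cdot F(x)$ for all $k\in\Lambda$.

\subsection{Products of univariate splines}
For $n\geq0$, let $\mathcal B_n$ be the sheaf on $\RR$ of splines of class $C^r$ and degree $\leq n$ with knots in $\ZZ$. If $n\leq r$, it is the constant sheaf of polynomials of degree $\leq n$.

If $n>r$, consider the B-splines of degree $n$ for which every integer is a knot of multiplicity $n-r$. They are permuted by the integer translations, with finitely many orbits, and their supports are compact intervals. At each point, the germs of the B-splines whose support contains that point form a basis of the stalk of $\mathcal B_n$ (see \cite[Chapter IX]{dB}). In other words,
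\begin{equation}\label{bspl}
\mathcal B_n\cong\bigoplus_{\beta}\RR_{\operatorname{supp}\beta}\qquad(n>r),
\end{equation}
where $\beta$ runs over these B-splines and $\RR_Z$ is the direct image of the constant sheaf on a closed set $Z$.

For $q\in\mathbb N^X$ define the equivariant sheaf
$$\mathcal P_q=\bigotimes_{a\in X}a^{-1}\mathcal B_{q_a},$$
where $a^{-1}$ denotes inverse image under $a:V\to\RR$.

\begin{lemma}\label{acyclic}
If $B(q)$ spans $V^*$, then $H^j(T,\mathcal P_q\otimes U)=0$ for all $j>0$ and all local systems $U$.
\end{lemma}
\begin{proof}
The factors with $a\notin B(q)$ are local systems and can be absorbed in $U$. By \eqref{bspl}, the product of the other factors is, on $V$, the locally finite direct sum of the sheaves $\RR_Z$ with
$$Z=\{x\in V\mid a(x)\in\operatorname{supp}\beta_a\text{ for all }a\in B(q)\}.$$
There is one summand for each family $(\beta_a)$ of B-splines such that $Z\neq\emptyset$. As $B(q)$ spans, each $Z$ is compact and convex, and $\Lambda$ permutes these families freely, with finitely many orbits.

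On $T$ our sheaf is therefore a finite direct sum of sheaves $\pi_*\pi^{-1}U$, where $\pi:Z\to T$ is the projection. The map $\pi$ is proper with finite fibers, so $H^j(T,\pi_*\pi^{-1}U)=H^j(Z,\pi^{-1}U)$. This is zero for $j>0$ because $Z$ is convex.
\end{proof}

Identify the part of degree $n$ of $C_a$ with the polynomials of degree $\leq n$ in $a$, by $u_a\mapsto a$, $t_a\mapsto1$. Then $\Lambda$ acts on $C$ by translations, it preserves each $C_q$, and $\rho$ is equivariant. Moreover $C_q\subset\mathcal P_q$, and $\bigoplus_q\mathcal P_q$ is a sheaf of graded $C$-modules. It has the submodule
$$\mathcal I=\bigoplus_{\langle B(q)\rangle=V^*}\mathcal P_q,$$
which contains $I$. A product of functions of class $C^r$ is of class $C^r$, so multiplication of the factors gives maps $\mathcal P_q\to\mathcal S_{|q|}$. Together they form a $C$-linear map $\mathcal I\to\bigoplus_d\mathcal S_d$ which agrees with $\rho$ on $I$.

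\begin{proposition}\label{zero}
Let $X$ be rich and $d\geq(3m-2)r+2m-1$. For every local system $U$, the map
$$H^1(T,\Pi_d\otimes U)\to H^1(T,\mathcal S_d\otimes U)$$
is zero.
\end{proposition}
\begin{proof}
The kernel of $\rho$ is generated by a $\Lambda$-stable space $N$ of linear forms. For an equivariant sheaf $\mathcal M$ of graded $C$-modules, let $K(\mathcal M)$ be the part of total degree $d$ of its Koszul complex with respect to $N$, tensored with $U$. It is a bounded complex of sheaves on $T$, with terms
$$K^{-i}(\mathcal M)=\mathcal M_{d-i}\otimes\textstyle\bigwedge^iN\otimes U\qquad(i\geq0).$$
We have a commutative diagram of complexes
$$\begin{CD}
K(I)@>>>K(C)@>\rho>>\Pi_d\otimes U\\
@VVV @. @VVV\\
K(\mathcal I)@>>>\mathcal S_d\otimes U@=\mathcal S_d\otimes U
\end{CD}$$
in which $\rho$ is a quasi-isomorphism.

The cohomology sheaf of $K(C/I)$ in degree $-i$ is $\Tor_i^C(C/I,R)_d\otimes U$. It is zero for $i<m$ by Corollary \ref{torcor}, and for $i\geq m$ its cohomology on $T$ in degree $i+1$ is zero. Thus the hypercohomology group $\HH^1(T,K(C/I))$ vanishes. It follows that
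$$\HH^1(T,K(I))\to\HH^1(T,K(C))=H^1(T,\Pi_d\otimes U)$$
is surjective.

On the other hand, $K(\mathcal I)$ lies in degrees $\leq0$ and its terms are acyclic by Lemma \ref{acyclic}. So $\HH^1(T,K(\mathcal I))=0$, and the diagram gives the result.
\end{proof}

\subsection{Reproduction of polynomials}

\begin{theorem}\label{reproduce}
Let $X$ be rich and $d\geq(3m-2)r+2m-1$. There is a compactly supported $\varphi\in S^r_d(X)$ such that
\begin{equation}\label{repro}
\sum_{k\in\Lambda}p(k)\varphi(x-k)=p(x)\qquad\text{for all }p\in\Pi_d.
\end{equation}
In particular $S^r_d(X)$ has full approximation order.
\end{theorem}
\begin{proof}
Let $L=\RR[z_1^{\pm1},\dots,z_m^{\pm1}]$ be the group algebra of $\Lambda$, and let $\mathfrak m$ be the ideal generated by the $z_i-1$. The substitution $z_i=e^{\xi_i}$ identifies $L/\mathfrak m^n$ with $\RR[\xi]/(\xi)^n$. Modulo $(\xi)^{d+1}$ the exponential $e^{\langle\xi,x\rangle}$ is a polynomial of degree $\leq d$ in $x$. It thus defines an element
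$$E\in H^0(T,\Pi_d\otimes L/\mathfrak m^{d+1}).$$

Let $n>d+1$. The obstruction to lifting $E$ to $H^0(T,\mathcal S_d\otimes L/\mathfrak m^n)$ lies in $H^1(T,\mathcal S_d\otimes\mathfrak m^{d+1}/\mathfrak m^n)$. By naturality of the connecting homomorphism, it comes from $H^1(T,\Pi_d\otimes\mathfrak m^{d+1}/\mathfrak m^n)$. Proposition \ref{zero} shows that it is zero. So a lift $E_n$ exists for every $n$.

We now pass from these lifts to a spline with values in $L$. Let $P$ be the space of $L$-valued functions $F$ on the union of the cells which are polynomials of degree $\leq d$ on each cell and satisfy $F(x+k)=z^kF(x)$. Since $\Lambda$ permutes the cells freely with finitely many orbits, $P$ is a free $L$-module of finite rank. The same description applies to $P/\mathfrak m^nP$, with values in $L/\mathfrak m^n$.

Such a function is of class $C^r$ exactly when, for any two cells whose closures meet, the two polynomials have the same derivatives of order $\leq r$ on the intersection. Up to translation these are finitely many linear conditions. Hence there is an $L$-linear map $D:P\to P'$, with $P'$ free of finite rank, whose kernel consists of the elements of class $C^r$, and the same holds after reduction modulo any $\mathfrak m^n$.

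By the Artin--Rees lemma we can choose $n$ so that
$$D(P)\cap\mathfrak m^nP'\subset D(\mathfrak m^{d+1}P).$$
Lift $E_n$ to $F_1\in P$. Then $DF_1\in\mathfrak m^nP'$, so $DF_1=DF_2$ for some $F_2\in\mathfrak m^{d+1}P$. The function $F=F_1-F_2$ is of class $C^r$ and reduces to $E$ modulo $\mathfrak m^{d+1}$.

Let $\varphi$ be the coefficient of $z^0$ in $F$. It is a compactly supported element of $S^r_d(X)$, and $F(x)=\sum_kz^k\varphi(x-k)$. Therefore
$$\sum_ke^{\langle\xi,k\rangle}\varphi(x-k)\equiv e^{\langle\xi,x\rangle}\pmod{(\xi)^{d+1}},$$
and comparing the coefficients of the monomials in $\xi$ gives \eqref{repro}.

Finally let $f\in C_c^\infty(V)$ and $Q_hf(x)=\sum_kf(hk)\varphi(x/h-k)$. Fix $x$, and let $p$ be the Taylor polynomial of degree $d$ of $f$ at $x$. By \eqref{repro} we have $Q_hf(x)-f(x)=Q_h(f-p)(x)$. The last sum has a bounded number of nonzero terms, and in each of them $|hk-x|=O(h)$. So it is $O(h^{d+1})$, uniformly in $x$.
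\end{proof}

\section{An obstruction}
\subsection{Divergence free fields}
A polynomial $g$ on $V^*$ defines a differential operator $g(\partial)$ with constant coefficients on $V$. For $a\in V^*$, the \emph{degree of $g$ along $a$} is the degree of $g(\omega+\tau a)$ in the variable $\tau$. It is $\leq r$ if and only if $\partial_a^{r+1}g=0$. If $g$ is homogeneous of degree $d$, and $u$ is a homogeneous polynomial of degree $d-j$ on $V$, then
\begin{equation}\label{adjoint}
g(\partial)(a^ju)=(\partial_a^jg)(\partial)u.
\end{equation}

The proof of the next statement follows the principle of \cite{BH1} and \cite{BJ}: one finds a conservation law which all splines obey and some polynomial of degree $d+1$ violates.

\begin{proposition}\label{obstruction}
Let $g:V^*\to V$ be a homogeneous polynomial map of degree $d$ such that
\begin{enumerate}
\item[i)] for each $a\in X$, the polynomial $\langle a,g\rangle$ has degree $\leq r$ along $a$;
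\item[ii)] the polynomial $G(\omega)=\langle\omega,g(\omega)\rangle$ is not zero.
\end{enumerate}
Then there is a $p\in\Pi_{d+1}$ with the following property. For every open ball $\Omega\subset V$ there is a $c>0$ such that, for all small $h$ and all $s\in S^r_d(X)$,
$$\|p-s(\cdot/h)\|_{L^1(\Omega)}\geq c\,h^d.$$
In particular $S^r_d(X)$ does not have full approximation order.
\end{proposition}
\begin{proof}
Put $s_h=s(\cdot/h)$. Applying $g(\partial)$ to $s_h$ cell by cell, we get a piecewise constant vector field $w$ on $V$.

Across a wall $a=hk$, the function $s_h$ jumps by a polynomial of degree $\leq d$ which is divisible by $(a-hk)^{r+1}$. The part of degree $d$ of this jump is divisible by $a^{r+1}$. By i) and \eqref{adjoint}, the jump of $\langle a,w\rangle$ is zero. So the normal component of $w$ is continuous across every wall, and the divergence theorem gives $\int\langle d\chi,w\rangle=0$ for every $\chi\in C_c^\infty(V)$.

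By ii) we can choose $p\in\Pi_{d+1}$ with $G(\partial)p=1$. The vector field $g(\partial)p$ then has divergence $1$. Fix $\chi\in C_c^\infty(\Omega)$ with integral $1$. We get
$$1=-\int\langle d\chi,g(\partial)p\rangle=-\sum_\sigma\int_\sigma\langle d\chi,g(\partial)(p-s_h)\rangle,$$
where $\sigma$ runs over the scaled cells meeting the support of $\chi$. For small $h$ these lie in $\Omega$.

On each $\sigma$ the function $p-s_h$ belongs to $\Pi_{d+1}$, and there are finitely many cells up to translation. By scaling and the equivalence of norms on $\Pi_{d+1}$,
$$\|g(\partial)(p-s_h)\|_{L^1(\sigma)}\leq c_1h^{-d}\|p-s_h\|_{L^1(\sigma)},$$
with $c_1$ independent of $\sigma$, $h$ and $s$. Summing over $\sigma$ proves the inequality. For the last assertion, take $f\in C_c^\infty(V)$ equal to $p$ on $\Omega$.
\end{proof}

\subsection{The meshes with full order}

\begin{theorem}\label{main}
For every $r\geq0$ the following conditions are equivalent.
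\begin{enumerate}
\item[a)] $S^r_d(X)$ has full approximation order for some $d$.
\item[b)] $X$ is not contained in the union of two proper subspaces of $V^*$.
\item[c)] $S^r_d(X)$ has full approximation order for all $d\geq(3m-2)r+2m-1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{reproduce} shows that b) implies c), and c) clearly implies a). If b) fails, there are nonzero $v,v'\in V$ such that $a(v)a(v')=0$ for all $a\in X$. For any $d$, put $g(\omega)=\langle\omega,v\rangle^dv'$. Then $\partial_a\langle a,g\rangle=0$ for all $a\in X$, and $G(\omega)=\langle\omega,v\rangle^d\langle\omega,v'\rangle$ is not zero. By Proposition \ref{obstruction}, a) fails.
\end{proof}

\section{The Freudenthal triangulation}
\subsection{A family of polynomials}
From now on $m\geq2$. We identify $V$ with $\RR^{m+1}/\RR(1,\dots,1)$ and $V^*$ with the hyperplane $\omega_0+\dots+\omega_m=0$. The list $X$ of the Freudenthal triangulation consists of the vectors $e_i-e_j$, $j<i$.

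A family $g=(g_0,\dots,g_m)$ of polynomials defines a map $V^*\to V$. The two conditions of Proposition \ref{obstruction} become
\begin{equation}\label{cond1}
g_i-g_j\text{ has degree $\leq r$ along }e_i-e_j\quad\text{for all }i\neq j,
\end{equation}
\begin{equation}\label{cond2}
\textstyle\sum_i\omega_ig_i\text{ is not identically zero on }V^*.
\end{equation}

Put $y_k=\omega_k^2$. For a list $\mathbf s=(s_0,\dots,s_m)$ of positive integers, define
\begin{equation}\label{family}
g_i^{\mathbf s}=\sum_{\alpha}\frac{(-1)^{|\alpha|}\,|\alpha|!}{(s_i-1-|\alpha|)!}\;y_i^{s_i-1-|\alpha|}\prod_{k\neq i}\frac{y_k^{s_k+\alpha_k}}{\alpha_k!\,(s_k+\alpha_k)!},
\end{equation}
where $\alpha=(\alpha_k)_{k\neq i}$ runs over the families of nonnegative integers with sum $|\alpha|\leq s_i-1$. All the $g_i^{\mathbf s}$ are homogeneous of degree $2\sum_ks_k-2$ in $\omega$.

\begin{example}
If all the $s_k$ equal $1$, then $g_i^{\mathbf s}=\prod_{k\neq i}\omega_k^2$. The difference $g_i^{\mathbf s}-g_j^{\mathbf s}=(\omega_j-\omega_i)(\omega_j+\omega_i)\prod_{k\neq i,j}\omega_k^2$ has degree $1$ along $e_i-e_j$.
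\end{example}

\begin{remark}
Formula \eqref{family} is modelled on the discontinuous integrals of Weber and Schafheitlin \cite[\S13.4]{Wa}. It arises when one expands
$$\int_0^\infty v\prod_k(\omega_k/v)^{s_k}J_{s_k}(\omega_kv)\,dv$$
in the region $|\omega_i|>\sum_{k\neq i}|\omega_k|$. The proofs below use only \eqref{family}.
\end{remark}

\begin{lemma}\label{pair}
Let $i\neq j$.

i) The polynomial $g_i^{\mathbf s}-g_j^{\mathbf s}$ has degree $\leq s_i+s_j-1$ along $e_i-e_j$.

ii) The coefficient of $\tau^{s_i+s_j-1}$ in $(-1)^{s_j}(g_i^{\mathbf s}-g_j^{\mathbf s})(\omega+\tau(e_i-e_j))$ depends on $s_i$ and $s_j$ only through their sum.
\end{lemma}
\begin{proof}
In both sums, collect the terms with given $\gamma=(\alpha_k)_{k\neq i,j}$. We obtain
$$g_i^{\mathbf s}-g_j^{\mathbf s}=\sum_\gamma(-1)^{|\gamma|}D_{|\gamma|}(y_i,y_j)\prod_{k\neq i,j}\frac{y_k^{s_k+\gamma_k}}{\gamma_k!\,(s_k+\gamma_k)!},$$
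where $D_l$ is homogeneous of degree $n=s_i+s_j-1-l$, and is zero if $n<0$. The last product is constant along $e_i-e_j$, so it suffices to prove both statements for $D_l$ with $n\geq0$.

Write $(x)_l=x(x+1)\cdots(x+l-1)$. We claim that
\begin{equation}\label{Dl}
D_l=\sum_{p=0}^n(-1)^{p-s_j}(p-s_j+1)_l\,\frac{y_i^{n-p}y_j^p}{(n-p)!\,p!}.
\end{equation}
There are three ranges for $p$.
\begin{itemize}
\item If $p=s_j+b$ with $b\geq0$, then $(-1)^{p-s_j}(p-s_j+1)_l=(-1)^b(b+l)!/b!$. This gives the term of $g_i^{\mathbf s}$ with $\alpha_j=b$.
\item If $s_j-l\leq p\leq s_j-1$, then $(p-s_j+1)_l=0$.
\item If $p=s_j-1-l-b$ with $b\geq0$, then $n-p=s_i+b$ and $(-1)^{p-s_j}(p-s_j+1)_l=-(-1)^b(b+l)!/b!$. This gives the term of $-g_j^{\mathbf s}$ with $\alpha_i=b$.
\end{itemize}
This proves \eqref{Dl}. With $\theta=y_j\,\partial/\partial y_j$, it reads
$$(-1)^{s_j}D_l=(\theta-s_j+1)_l\,\frac{(y_i-y_j)^n}{n!}.$$
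The operator $(\theta-s_j+1)_l$ equals $\sum_{e=0}^l\kappa_e\,y_j^e(\partial/\partial y_j)^e$ for some constants $\kappa_e$, with $\kappa_l=1$. Hence
$$(-1)^{s_j}D_l=\sum_{e=0}^{\min(l,n)}(-1)^e\kappa_e\,\frac{y_j^e(y_i-y_j)^{n-e}}{(n-e)!}.$$
Along $e_i-e_j$, the polynomial $y_j$ has degree $2$ and $y_i-y_j$ has degree $1$. So the term of index $e$ has degree at most $n+e\leq n+l=s_i+s_j-1$, which gives i). The bound can be reached only for $e=l$, and that term depends only on $n$ and $l$. This gives ii).
\end{proof}

\subsection{The lower bound}

\begin{theorem}\label{lower}
Let $m\geq2$ and $r\geq1$, and set
$$d_0=\begin{cases}(m+1)(r+1)-2&\text{if $r$ is odd},\\ (m+1)r+1&\text{if $r$ is even}.\end{cases}$$
For every $d\leq d_0$, the splines of class $C^r$ and degree $\leq d$ on the Freudenthal triangulation of $\RR^m$ satisfy the conclusion of Proposition \ref{obstruction}. In particular they do not have full approximation order.
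\end{theorem}
\begin{proof}
We first construct a solution of \eqref{cond1} of degree $d_0$.

If $r=2s-1$, take $g=g^{\mathbf s}$ with $\mathbf s=(s,\dots,s)$. It has degree $2s(m+1)-2=d_0$, and it satisfies \eqref{cond1} by Lemma \ref{pair}~i).

If $r=2s$, let $g'$ be the family \eqref{family} with $s_2=s+1$ and all the other $s_k$ equal to $s$. Let $g''$ be the one with $s_1=s+1$ and all the others equal to $s$. Both have degree $2s(m+1)$, so
$$g=\omega_1g'-\omega_2g''$$
has degree $d_0$. We check \eqref{cond1} for each pair $\{i,j\}$, all degrees being taken along $e_i-e_j$.

If the pair contains neither $1$ nor $2$, both summands of $g_i-g_j$ have degree $\leq2s-1$. For a pair $\{1,j\}$ with $j\neq2$, the difference $g'_1-g'_j$ has degree $\leq2s-1$ and is multiplied by $\omega_1$, while $g''_1-g''_j$ has degree $\leq2s$ and is multiplied by $\omega_2$, which has degree $0$. So $g_1-g_j$ has degree $\leq2s$. The pairs $\{2,j\}$ with $j\neq1$ are symmetric.

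For the pair $\{1,2\}$, the differences $g'_1-g'_2$ and $g''_1-g''_2$ have degree $\leq2s$. Their coefficients of $\tau^{2s}$, say $c'$ and $c''$, are opposite by Lemma \ref{pair}~ii). As $\omega_1$ and $\omega_2$ become $\omega_1+\tau$ and $\omega_2-\tau$, the coefficient of $\tau^{2s+1}$ in $g_1-g_2$ is $c'+c''=0$. Thus \eqref{cond1} holds.

Now put $\eta=(0,m-1,-1,\dots,-1)\in V^*$. We claim that for both parities
\begin{equation}\label{nonzero}
\omega_0^2\text{ divides }g_k\text{ for }k\neq0,\qquad g_0(\eta)\neq0.
\end{equation}
The divisibility is visible in \eqref{family}. In $g_0^{\mathbf s}(\eta)$ only the terms with $|\alpha|=s_0-1$ survive, and each of them is nonzero and has the sign $(-1)^{s_0-1}$. This settles the case of $r$ odd. For $r$ even, $g'_0(\eta)$ and $g''_0(\eta)$ have the same sign and $\eta_1>0>\eta_2$, so again $g_0(\eta)\neq0$.

Finally let $d\leq d_0$, and replace $g$ by $\partial_\eta^{\,d_0-d}g$, which is homogeneous of degree $d$. Condition \eqref{cond1} is preserved because derivatives commute. So is \eqref{nonzero}: the divisibility because $\eta_0=0$, and the value at $\eta$ by Euler's identity. The polynomial $\sum_i\omega_ig_i$ is then the product of $\omega_0$ and a polynomial which takes the value $g_0(\eta)\neq0$ at $\eta$. Hence \eqref{cond2} holds, and Proposition \ref{obstruction} applies.
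\end{proof}

Example \ref{freud}, Theorem \ref{main} and Theorem \ref{lower} together give the following.

\begin{corollary}
For all $m\geq2$ and $r\geq1$, the number $d(m,r)$ satisfies \eqref{bounds}. In particular $mr<d(m,r)<5mr$.
\end{corollary}

\begin{remark}
For $m=2$ we have $d_0=3r+1$ for both parities. This is the range of \cite{BJ}, and it is sharp by \cite{BH2}. We expect that $d(m,r)=d_0+1$ in every dimension, but the argument of Section 3 does not reach that degree.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bi} Billera L.~J., Homology of smooth splines: generic triangulations and a conjecture of Strang, \emph{Trans. Amer. Math. Soc.} \textbf{310} (1988), 325--340.

\bibitem{dB} de Boor C., \emph{A practical guide to splines}, revised edition, Springer, New York, 2001.

\bibitem{BD} de Boor C., DeVore R., Approximation by smooth multivariate splines, \emph{Trans. Amer. Math. Soc.} \textbf{276} (1983), 775--788.

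\bibitem{BH1} de Boor C., H\"ollig K., Approximation order from bivariate $C^1$-cubics: a counterexample, \emph{Proc. Amer. Math. Soc.} \textbf{87} (1983), 649--655.

\bibitem{BH2} de Boor C., H\"ollig K., Approximation power of smooth bivariate pp functions, \emph{Math. Z.} \textbf{197} (1988), 343--363.

\bibitem{BJ} de Boor C., Jia R.-Q., A sharp upper bound on the approximation order of smooth bivariate pp functions, \emph{J. Approx. Theory} \textbf{72} (1993), 24--33.

\bibitem{CDM} Checa C., DiPasquale M., Maz\'on P., Nguyen T.~T., Sega L., Udanshive P., Van Tuyl A., Villamizar N., Trivariate splines on fans of hyperplane arrangements and Koszul homology, arXiv:2606.18298.

\bibitem{DPV} De Concini C., Procesi C., Vergne M., Infinitesimal index: cohomology computations, \emph{Transform. Groups} \textbf{16} (2011), 717--735.

\bibitem{HNZ} Hecklin G., N\"urnberger G., Zeilfelder F., The structure of $C^1$ spline spaces on Freudenthal partitions, \emph{SIAM J. Math. Anal.} \textbf{38} (2006), 347--367.

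\bibitem{HLW} Hu J., Lin T., Wu Q., A construction of $C^r$ conforming finite element spaces in any dimension, \emph{Found. Comput. Math.} \textbf{24} (2024), 1941--1977.

\bibitem{LS} Lai M.-J., Schumaker L.~L., \emph{Spline functions on triangulations}, Cambridge University Press, 2007.

\bibitem{SF} Strang G., Fix G., A Fourier analysis of the finite element variational method, in \emph{Constructive aspects of functional analysis} (C.I.M.E., 1971), Cremonese, Rome, 1973, 793--840.

\bibitem{Wa} Watson G.~N., \emph{A treatise on the theory of Bessel functions}, second edition, Cambridge University Press, 1944.

\end{thebibliography}
\end{document}
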